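\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Complete curves in Severi varieties in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $3\leq g\leq 2+d(d-18)/24$ and that $p$ is large. We show that any finite set of integral plane curves of degree $d$ and geometric genus $g$ over $\Fp$ belongs to a complete irreducible family of such curves. In particular, Brill--Noether loci of dimension $g+O(\sqrt g)$ in $M_g$ are covered by complete curves. The main step is a rigidity theorem for the boundary of the complex Severi variety.
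\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We write $V_{d,g}\subset|\OO_{\PP^2}(d)|$ for the Severi variety of integral plane curves of degree $d$ and geometric genus $g$, with no restriction on their singularities.

This variety is irreducible of dimension $3d+g-1$ (\cite{Harris}, \cite{CHT}). Over $\C$ its open subset of nodal curves is affine \cite{DH}, so nodal curves do not move in complete families. We study the problem of when $V_{d,g}$ itself is covered by complete curves. The classical construction takes a complete family of abstract curves and chooses linear series on its members. It relies on the dominance of $V_{d,g}\to M_g$, which requires $g\leq 3d/2-3$. We treat a range which is quadratic in $d$:
\begin{equation}\label{range}
g\geq 3\qquad\text{and}\qquad 24(g-2)\leq d(d-18).
\end{equation}
For large $d$ this is about one twelfth of all possible genera. Some restriction is needed, because the variety of smooth plane curves is affine.

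We prove two theorems about this range.

\begin{thm}[Complete curves]\label{main}
Let $d$ and $g$ satisfy \eqref{range}. For all sufficiently large primes $p$, every finite subset of $V_{d,g}(\Fp)$ lies on an irreducible complete curve contained in $V_{d,g}$.

Moreover, there is a smooth projective family $Y\to B$ of curves of genus $g$ over a smooth connected projective curve, and a morphism $Y\to\PP^2$ which maps the fibres birationally onto the members of this complete family.
\end{thm}

Let $X$ be a normal projective variety, $H$ an ample divisor and $U\subset X$ a dense open subset. We say that $(X,U,H)$ has \emph{bounded poles} if there is a constant $c$ such that, for every $m\geq1$, each section in $H^0(U,mH)$ has a pole of order at most $cm$ along each prime divisor of $X$. Let $X_{d,g}$ be the normalisation of the closure of $V_{d,g}$, let $U_{d,g}\subset X_{d,g}$ be the preimage of $V_{d,g}$, and let $H$ be the pullback of the hyperplane class.

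\begin{thm}[Rigidity of the boundary]\label{rigid}
Let $d$ and $g\geq10$ satisfy \eqref{range}. Then, over $\C$, the triple $(X_{d,g},U_{d,g},H)$ has bounded poles.
\end{thm}

Complete curves in $M_g$ are usually found by slicing the Satake compactification, whose boundary has codimension at least two. For Severi varieties of large genus no such compactification is at hand. Instead we argue by induction on $g$. The main boundary divisor of $X_{d,g}$ is a cover of $V_{d,g-1}$, and the Hodge index theorem shows that its normal bundle is negative, up to boundary terms, when there are many nodes. The other boundary divisors are then controlled by this one.

The link between the two theorems is the following general statement.

\begin{thm}[Negative definiteness]\label{negdef}
Let $(X,U,H)$ be a triple with bounded poles over $\C$, with $\dim X\geq2$. Then there are a smooth projective variety $P$, a surjective morphism $P\to X$ and an ample divisor $\xi$ on $P$ with the following property. The preimage of $X\setminus U$ is a divisor, and if $E_1,\dots,E_r$ are its components then the matrix $(E_i\cdot E_j\cdot\xi^{\dim P-2})$ is negative definite.
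\end{thm}

After reduction modulo $p$, Keel's theorem \cite{Keel} contracts the boundary of a general surface in $P$ by a projective morphism, and this produces the curves of Theorem \ref{main}.

Passing to moduli gives complete curves in small subvarieties of $M_g$.

\begin{cor}[Brill--Noether loci]\label{BN}
Let $d$ and $g$ satisfy \eqref{range} and let $p$ be sufficiently large. Let $W\subset M_g(\Fp)$ be the locus of curves birational to a plane curve of degree $d$. Then every finite subset of $W$ with at least two elements lies on an irreducible complete curve contained in $W$. One may take $d=\lceil\sqrt{24g}\,\rceil+18$, and then $\dim W\leq g+15\sqrt g+48$.
\end{cor}

There is also an analytic consequence.

\begin{cor}[Holomorphic functions]\label{holo}
If $d$ and $g$ satisfy \eqref{range}, then every holomorphic function on $U_{d,g}(\C)$ is constant.
\end{cor}

Buonerba and Bogomolov \cite[Section 2]{BB} proposed looking for complete curves in Severi varieties as a way to dominate surfaces by smooth fibrations. On surfaces of negative Kodaira dimension they obtain complete equigeneric families whose members may be reducible. They identify the divisorial boundary as the main obstacle, and ask whether it can be contracted. Our results overcome this obstacle for $\PP^2$ in the range \eqref{range}. They do not prove the domination conjecture for other surfaces. We also do not obtain an effective bound on $p$, or Theorem \ref{main} over $\C$. Keel's theorem has been used to construct complete subvarieties of other moduli spaces by Zaal \cite{Zaal}, by Choi \cite{Choi}, and by Chen, Gounelas and Ottem \cite{CGO}.

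Section \ref{prelim} collects the results that we quote. Section \ref{boundary} describes $X_{d,g}$ in codimension one, and Section \ref{small} gives the classical construction, which starts the induction. Theorem \ref{rigid} is proved in Section \ref{poles} and Theorem \ref{negdef} in Section \ref{negative}. Theorem \ref{main} and the corollaries are deduced in Section \ref{complete}.

\section{Preliminaries}\label{prelim}

\subsection{Curves avoiding a closed subset}

\begin{lem}\label{bertini}
Let $Z$ be an integral projective variety of positive dimension over an algebraically closed field, and let $Z_0\subset Z$ be closed of codimension at least two. Then every finite subset of $Z\setminus Z_0$ lies on an integral projective curve disjoint from $Z_0$.
\end{lem}

\begin{proof}
Blow up the finite set and take a general complete intersection curve. It is integral by Bertini's theorem, it meets the exceptional divisor over each point, and it misses the preimage of $Z_0$.
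\end{proof}

\begin{prop}[{\cite[0.2, 2.16]{Keel}}]\label{keel}
A nef line bundle $L$ on a projective scheme over $\Fp$ is semi-ample if its restriction to the reduced union of the positive-dimensional subvarieties on which it is not big is semi-ample. A numerically trivial line bundle on such a scheme is torsion.
\end{prop}

The next lemma is essentially Artin's contraction theorem \cite{Artin}.

\begin{lem}\label{artin}
Let $S$ be an integral projective surface over $\Fp$, and let $E_1,\dots,E_r$ be distinct integral Cartier divisors with negative definite intersection matrix. Then every finite subset of $S\setminus\bigcup E_i$ lies on an integral projective curve disjoint from $\bigcup E_i$.
\end{lem}

\begin{proof}
Let $A$ be ample, and choose $a_i\in\Q$ such that $L=A+\sum a_iE_i$ has degree zero on every $E_j$. Negative definiteness gives $a_i\geq0$. Hence $L$ is positive on all other curves, and $L^2=L\cdot A>0$. By Proposition \ref{keel}, $L$ is semi-ample. The associated contraction maps $\bigcup E_i$ to a finite set and is an isomorphism over the complement of that set. Now apply Lemma \ref{bertini} to the image.
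\end{proof}

\subsection{Volumes}

In this subsection $Y$ is a smooth complex projective variety of dimension $n$. Let $D$ be a big $\Q$-divisor and let $m$ be sufficiently divisible. We write $mM_m(D)$ for the free part of $|mD|$ on a log resolution of its base ideal $\mathfrak b_m$. Divisors on different models are compared after pulling back to a common model. We have $\vol(D)=\lim M_m(D)^n$ by \cite[11.4.11]{Laz}. All such limits are taken as $m$ becomes divisible.

\begin{prop}[{\cite[Theorem A, Corollary C]{BFJ}, \cite[2.13, 5.7]{ELMNP}}]\label{diff}
The volume is a $C^1$ function on the big cone. Let $D$ be a big $\Q$-divisor and $E$ a prime divisor such that the directional derivative $\partial_E\vol(D)$ is positive. Then
$$\partial_E\vol(D)=n\lim M_m(D)^{n-1}\cdot E_m,$$
where $E_m$ is the strict transform of $E$.
\end{prop}

\begin{prop}[{\cite[11.1.8, 11.2.3, 11.2.13]{Laz}}]\label{mult}
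Let $D$ be a big divisor, $A$ a very ample divisor, and $\mathcal J_j=\mathcal J(\|jD\|)$ the asymptotic multiplier ideal. Then $\mathfrak b_{mj}\subset\mathcal J_j^m$ for all $m,j\geq1$, and the sheaf $\OO_Y(K_Y+(n+1)A+jD)\otimes\mathcal J_j$ is globally generated.
\end{prop}

\begin{prop}[{\cite[0.2]{BDPP}}]\label{bdpp}
A $\Q$-divisor on $Y$ which has non-negative degree on every curve meeting a fixed dense open subset is pseudo-effective.
\end{prop}

\subsection{Severi varieties}

Here the ground field is $\C$. We put
$$\delta=(d-1)(d-2)/2-g.$$
For a map $f$ to $\PP^2$ we write $h$ for the class of $f^*\OO(1)$.

\begin{prop}[{\cite{Harris}, \cite[3.B, 6.E]{HM}, \cite[Section 2]{CH}, \cite{Teissier}}]\label{severi}
Suppose that $g\geq0$ and $\delta\geq0$.
\begin{enumerate}
\item $V_{d,g}$ is irreducible of dimension $3d+g-1$, and its general member is nodal.
\item The nodes of a reduced nodal plane curve can be smoothed independently.
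\item The monodromy group on the nodes of a rational nodal plane curve is the full symmetric group.
\item Let $f:C\to\PP^2$ be the normalisation of a general member of an irreducible subvariety of $V_{d,g}$, and let $R$ be the zero divisor of $df$. Then the subvariety has dimension at most $h^0(C,\omega_C(3h-R))$.
\item The normalisation of the universal curve over $U_{d,g}$ is a smooth family, whose fibres are the normalisations of the plane curves.
\end{enumerate}
\end{prop}

\begin{lem}\label{transitive}
The variety of nodal curves in $V_{d,g}$ with one marked node is irreducible.
\end{lem}

\begin{proof}
It is a finite \'etale cover of the nodal locus, which is irreducible. Near a rational nodal curve $C_0$, the sheets of this cover are indexed by pairs consisting of a set of $\delta$ nodes of $C_0$ and an element of that set. Every component contains one of these sheets. By Proposition \ref{severi}(3) the sheets are permuted transitively as $C_0$ moves.
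\end{proof}

\section{The boundary}\label{boundary}

In this section we work over $\C$, and write $X=X_{d,g}$, $U=U_{d,g}$ and $n=3d+g-1$. The first lemma is well known; compare \cite{DH}.

\begin{lem}\label{codim1}
There is a smooth $\PGL_3$-invariant open subset $X^*\subset X$, with complement of codimension at least two, which carries a family of maps $f:C\to\PP^2$ from nodal curves of arithmetic genus $g$. Each map is birational onto the corresponding plane curve, and has one of the following types:
\begin{enumerate}
\item[(a)] $C$ is smooth and the zero divisor of $df$ has degree at most one.
\item[(b)] $C$ is irreducible with one node, and $f(C)$ is nodal.
\item[(c)] $C$ consists of two smooth curves meeting at one point, and $f(C)$ is nodal.
\end{enumerate}
For $g\geq1$, the closure of the locus of type \textup{(b)} is a prime divisor $D_0$.
\end{lem}

\begin{proof}
Consider a prime divisor in $X\setminus U$. Suppose that the support of its general member has $s$ components, of degrees $d_i$ and geometric genera $g_i$. Stable reduction gives $\sum g_i\leq g$. As $X$ is finite over its image in $|\OO(d)|$,
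$$3d+g-2\leq 3\sum d_i+\sum g_i-s.$$
So the general member is reduced, and either $s=1$ and $g_1=g-1$, or $s=2$ and $g_1+g_2=g$. Equality holds in both cases. The general member is therefore nodal, with $\delta+1$ nodes.

By Proposition \ref{severi}(2), the branches of the closure of $V_{d,g}$ at such a curve are smooth. Each is obtained by smoothing one node, which must join the two components if $s=2$. Normalising the other $\delta$ nodes gives a map of type (b) or (c). Lemma \ref{transitive}, applied in genus $g-1$, shows that $D_0$ is irreducible.

On $U$ we use parts (4) and (5) of Proposition \ref{severi}. If $2\leq\deg R<3d$ then $h^0(\omega_C(3h-R))=n-\deg R$. If $\deg R\geq3d$ then this number is at most $g$, and $g\leq n-2$. So the locus $\deg R\geq2$ has codimension at least two.
\end{proof}

We will also need charts around certain more singular maps.

\begin{lem}\label{deform}
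Let $C$ be a connected reduced projective curve of arithmetic genus $g$, with only nodes and ordinary cusps. Let $f:C\to\PP^2$ be finite, and birational onto a curve of degree $d$. For each component $C_i$ of the normalisation, let $d_i$ be its degree, $R_i$ the zero divisor of $df$ on it, and $Q_i$ the conductor divisor of $C$ on it. Suppose that
$$3d_i>\deg R_i+\deg Q_i\quad\text{for all }i.$$
Let $S$ be the base of the universal deformation of $(C,f)$. Then:
\begin{enumerate}
\item $S$ is smooth over the product of the versal deformation spaces of the singular points of $C$. For each singular point $z$, let $S_z\subset S$ be the pullback of the corresponding discriminant, which is a reduced irreducible hypersurface germ.
\item There is a natural map $S\to X$ which takes $S\setminus\bigcup S_z$ into $U$. At a general point of $S_z$ it is a local isomorphism, and the image point has type \textup{(b)} or \textup{(c)}.
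\end{enumerate}
\end{lem}

\begin{proof}
Let $T_C=\mathcal Hom(\Omega_C,\OO_C)$ and $N=f^*T_{\PP^2}/T_C$. The normal sheaf of $C_i\to\PP^2$, modulo torsion, is $\omega_{C_i}(3h-R_i)$. The map from $N$ to the direct sum of these sheaves has kernel of finite length. Its image contains $\bigoplus\omega_{C_i}(3h-R_i-Q_i)$ with finite colength. The hypothesis therefore gives $H^1(N)=0$, so that $H^1(T_C)\to H^1(f^*T_{\PP^2})$ is surjective.

Over a small extension of Artin rings, a deformation of $C$ can be lifted with prescribed liftings at the singular points. The obstruction to lifting the map then lies in $H^1(f^*T_{\PP^2})$. It can be killed by changing the lifting of $C$ by an element of $H^1(T_C)$. This proves (1).

The smooth curves in the family map birationally onto members of $V_{d,g}$. Thus $\dim S=n$, and the map $S\to|\OO(d)|$ lifts to $X$ because $S$ is normal. A general point of $S_z$ is a birational map from a curve with exactly one node. Such a map is determined by its image up to finitely many choices, so these images form a family of dimension $n-1$. By the count in Lemma \ref{codim1} the general image is nodal. Deforming the map is then the same as deforming its image while keeping the other $\delta$ nodes, which proves (2).
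\end{proof}

\section{Small genus}\label{small}

The following classical construction works over any algebraically closed field $k$.

\begin{prop}\label{lowgenus}
If $g\geq3$ and $d\geq2g+3$, then the conclusions of Theorem \ref{main} hold over $k$.
\end{prop}

\begin{proof}
Enlarge the given finite set so that it has at least two elements. The boundary of $M_g$ in its Satake compactification has codimension at least two (see \cite{Oort}, \cite[2.C]{HM}). Apply Lemma \ref{bertini} on a level cover. We obtain a smooth family over a projective curve $B_0$ which contains the normalisations of the given curves. After a base change it has a section.

Let $\mathcal E$ be the direct image of a Poincar\'e bundle on the relative Picard scheme of degree $d$, and let $Z$ be the bundle of lines in $\mathcal E^{\oplus3}$. This is an integral projective variety. Let $Z_0$ be the closed set of triples of sections which have a common zero, or which define a map that is not birational onto its image. By Lemma \ref{bertini} it is enough to show that $Z_0$ has codimension at least two in the fibre over each pair $(C,L)$.

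Vanishing at a given point imposes three conditions, so triples with a common zero have codimension at least two. Now fix distinct points $x_0,x_1\in C$. If $f$ is not birational, there are points $y_i$ such that each divisor $x_i+y_i$ is mapped scheme-theoretically to a point. For a given divisor of degree two this condition has codimension two, since it says that a $3\times2$ matrix has rank at most one.

If the two divisors meet, then $f(x_0)=f(x_1)$, which has codimension two. If they are disjoint, the conditions are independent because $d-4\geq2g-1$. They then have codimension four, and at least two when $y_0$ and $y_1$ vary.
\end{proof}

Condition \eqref{range} implies $d\geq20$, and it implies $d\geq25$ if $g=9$. Hence Proposition \ref{lowgenus} covers every case of \eqref{range} with $g\leq9$.

\section{Bounded poles}\label{poles}

We return to the notation of Section \ref{boundary}.

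\subsection{Irreducible curves}

\begin{prop}\label{mainpole}
Let $d$ and $g\geq10$ satisfy \eqref{range}. Suppose that every regular function on $U_{d,g-1}$ is constant. Then every $s\in H^0(U,mH)$, with $m\geq1$, has a pole of order at most $(\delta+1)m$ along $D_0$.
\end{prop}

\begin{proof}
Suppose that $s$ has a pole of order $t>0$ along $D_0$. Write $U'=U_{d,g-1}$, and let $\pi:\CC\to U'$ and $f:\CC\to\PP^2$ be the smooth family and its map. Let $\omega$ be the relative canonical class, which has degree $e=2g-4$ on the fibres. We have $\pi_*(h^2)=H$. Following \cite{DH}, we also use the Cartier classes
$$\beta=\pi_*(h\cdot\omega),\qquad\kappa=\pi_*(\omega^2).$$
In Steps 1--3 we work over $U'\cap X_{d,g-1}^*$.

\textbf{Step 1}: The leading coefficient of $s$.

Let $Z_0\subset\CC\times_{U'}\CC$ be the scheme of pairs $(x,y)$ such that $f$ maps the divisor $x+y$ scheme-theoretically to a point. It is finite over the base and is locally cut out by two equations. So it is a local complete intersection, and each of its components dominates the base. Its general fibre consists of $2(\delta+1)$ reduced points. Let $Z$ be its normalisation, and let $\Gamma\subset Z$ be the Cartier divisor $x=y$.

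Collapse $x+y$ to a point, by taking the subring of functions which are constant on this divisor. This gives a flat family over $Z$ of integral curves of arithmetic genus $g$, through which $f$ factors. The new singular point $z$ is a node away from $\Gamma$ and a cusp along $\Gamma$. Lemma \ref{deform} applies to every member, as $3d>1+2$.

The pullbacks of the line bundles $\OO_S(S_z)$ glue to a line bundle $\mathcal N$ on $Z$. By Lemma \ref{deform}(2), $s$ defines a regular section of $mH+tS_z$ on each chart $S$. These sections restrict to a section of $mH+t\mathcal N$ on $Z$. It is non-zero on each component, since each component dominates $D_0$.

\textbf{Step 2}: We have $\mathcal N\cong\omega_x^{-1}\otimes\omega_y^{-1}(10\Gamma)$.

Here $\omega_x$ and $\omega_y$ are the cotangent lines at $x$ and $y$. Away from $\Gamma$ there is a standard isomorphism $\mathcal N^{-1}\cong\omega_x\otimes\omega_y$. For a smoothing $w_1w_2=\epsilon$ of the node it sends $d\epsilon$ to $dw_1\otimes dw_2$. We must find its order along $\Gamma$. By Lemma \ref{deform}(1), this can be done in the versal deformation of the cusp.

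The singular curves in that deformation, with an ordering of their branches, are $v^2=u^2(u+\tau^2)$. The normalisation is given by $u=\zeta^2-\tau^2$ and $v=\zeta u$. The points $x$ and $y$ are $\zeta=\pm\tau$, so $\tau$ is a local equation for $\Gamma$. The smoothing
$$v^2=u^2(u+\tau^2)+\epsilon$$
has discriminant $-\epsilon(4\tau^6+27\epsilon)$. Hence $\mathcal N^{-1}$ is generated by $\tau^6d\epsilon$.

Near the node, take $w_1,w_2=v\pm u\sqrt{u+\tau^2}$. On each branch one of these vanishes and the other is $2\zeta u$, whose differential at the node is $4\tau^2d\zeta$. The generator of $\mathcal N^{-1}$ is therefore sent to a non-zero constant times $\tau^{10}d\zeta\otimes d\zeta$, as claimed.

\textbf{Step 3}: Push forward to $U'$.

The universal plane curve has class $dh+H$. By adjunction, the conductor divisor on $\CC$ has class $(d-3)h+\pi^*H-\omega$. Each of the two projections maps $Z$ birationally onto this divisor. So $\omega_x$ and $\omega_y$ both push forward to
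$$(d-3)\beta+eH-\kappa.$$
The intersection of $Z_0$ with the diagonal is the zero scheme of $df$, which is a section of $\omega\otimes f^*T_{\PP^2}$. So $\Gamma$ pushes forward to
$$\pi_*c_2(\omega\otimes f^*T_{\PP^2})=3H+3\beta+\kappa.$$
This is the class of the cuspidal divisor found in \cite{DH}. Put
$$G=(d-18)\beta+(e-15)H-6\kappa.$$
The zero divisor of the section from Step 1 pushes forward to an effective divisor of class $2(\delta+1)mH-2tG$. As $U'$ is normal, this class is effective on all of $U'$.

\textbf{Step 4}: Apply the Hodge index theorem.

Choose a smooth projective model $X'\to X_{d,g-1}$ on which the moduli map to the coarse space of stable maps is a morphism, and on which the preimage of the complement of $U'$ is a divisor $\Delta$. Extend $\beta$ and $\kappa$ to $\Q$-divisor classes on $X'$, taking for $\omega$ the pullback of the dualising sheaf of the stabilised curve.

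Let $T\subset X'$ be a curve not contained in $\Delta$. After a finite base change it carries a generically smooth family of stable maps. On the total space, $eh-d\omega$ has degree zero on the fibres. The Hodge index theorem gives $(eh-d\omega)^2\leq0$, that is
$$2ed\,\beta\cdot T\geq e^2H\cdot T+d^2\kappa\cdot T.$$
Both $H$ and $\kappa$ are nef. By \eqref{range} we have $d(d-18)\geq12e$, and $e\geq16$ since $g\geq10$. Therefore
$$G\cdot T\geq\Big(\frac{d(d-18)}{2e}-6\Big)\kappa\cdot T+(e-15)H\cdot T\geq H\cdot T.$$
By Proposition \ref{bdpp}, $G-H$ is pseudo-effective.

By Step 3, $(\delta+1)mH-tG+a\Delta$ is $\Q$-linearly equivalent to an effective divisor for some $a>0$. Hence
$$a\Delta-\big(t-(\delta+1)m\big)H$$
is pseudo-effective. If $t>(\delta+1)m$ then $\Delta$ is big. The sections of its multiples would then give non-constant regular functions on $U'$, contrary to our assumption.
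\end{proof}

\subsection{Reducible curves}

\begin{prop}\label{redpole}
Let $d\geq3$ and $g\geq1$. Suppose there is a constant $c_0$ such that, for all $m\geq1$, the sections in $H^0(U,mH)$ have poles of order at most $c_0m$ along $D_0$. Then $(X,U,H)$ has bounded poles.
\end{prop}

\begin{proof}
Let $D$ be a boundary divisor of type (c). Its general point is a curve $C_1\cup C_2$ glued over a point $q\in\PP^2$, with degrees $d_1\geq d_2$. We argue by induction on $d_2$. So we may assume that there is a bound $cm$ for the poles along $D_0$, and along all divisors of type (c) with a component of degree less than $d_2$. The plan is to fix $(C_1,q)$ and to move $C_2$.

\textbf{Step 1}: Construct a test curve.

Let $g_2$ be the genus of $C_2$ and put $X_2=X_{d_2,g_2}$. Let $f_2:\CC_2\to\PP^2$ be the family over $X_2^*$. Let $W$ be the variety of smooth points $x$ of fibres of $\CC_2$ with $f_2(x)=q$. It is smooth by $\PGL_3$-equivariance, and has dimension $3d_2+g_2-2$. Replace it by the component containing $(C_2,q)$.

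The fibre $f_2^{-1}(q)$ is finite over the divisor of curves through $q$ in $X_2^*$. Both $X_2\setminus X_2^*$ and the set of singular points of fibres in $\CC_2$ are $\PGL_3$-invariant of codimension at least two. By invariance they still have codimension at least two after imposing the condition at $q$. Thus $W$ is the complement of a closed subset of codimension at least two in a normal projective variety.

Let $T$ be a general complete intersection curve in that variety, so that $T\subset W$. We may assume that no member of $T$ contains $C_1$. Indeed, this excludes at most finitely many points of $W$, and only when $d_1=d_2$. In that case $d_2\geq2$, so $\dim W\geq2$.

Let $\psi$ be the degree on $T$ of the cotangent line at $x$. The differential of $f_2$ maps the tangent line at $x$ to the constant space $T_q\PP^2$. The stabiliser of $q$ preserves $W$ and is transitive on tangent directions, so the resulting direction is not constant on $T$. Hence $\psi>0$.

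Let $j$ be the degree on $T$ of the boundary divisor of $X_2^*$. The numbers $\psi$, $j$ and $H\cdot T$ do not depend on the general choice of $C_1$, $q$ and $T$.

\textbf{Step 2}: Restrict the leading coefficient.

Attach $C_1$ at $x$ to each member of $T$. Lemma \ref{deform} applies to all the resulting maps. For $C_1$ we have $\deg R_i+\deg Q_i=1$. For a member of type (a), or a component of a member of type (c), this sum is at most $2$. For a member of type (b) it is $3$, and then $d_2\geq3$.

In each chart $S$, the hypersurface of the attaching node corresponds to $D$. There is a second hypersurface when the member of $T$ is singular. For type (b) it corresponds to $D_0$. For type (c) it corresponds to a divisor with a component of degree less than $d_2$, namely the component not containing $x$.

Let $s\in H^0(U,mH)$ have a pole of order $t>0$ along $D$. The normal bundle of the first hypersurface is the tensor product of the two tangent lines at the attaching node, so it has degree $-\psi$ on $T$. The leading coefficient of $s$ is thus a rational section of a line bundle of degree $mH\cdot T-t\psi$. It has at most $cmj$ poles, counted with multiplicity. It is non-zero for a general choice of $C_1$, $q$ and $T$, because these curves sweep out a dense subset of $D$. Therefore
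$$t\psi\leq m(H\cdot T+cj),$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
If $(X,U,H)$ has bounded poles, then every regular function on $U$ is constant. Otherwise its powers, multiplied by a fixed non-zero section of $H$, would have unbounded poles.

Fix $d$ and argue by induction on $g$. Regular functions on $U_{d,9}$ are constant, since by Proposition \ref{lowgenus} two general points lie on an irreducible complete curve. If they are constant on $U_{d,g-1}$, then Propositions \ref{mainpole} and \ref{redpole} give bounded poles in genus $g$, and the induction continues.
\end{proof}

\section{Negative definiteness}\label{negative}

To prove Theorem \ref{negdef} we find two nef divisors $N\leq M$ such that the smaller one has the larger degree on every boundary component. Step 2 uses multiplier ideals in the manner of Demailly, Ein and Lazarsfeld \cite{DEL}. Step 4 is a finite-dimensional form of the variational method for Monge--Amp\`ere equations, as used in \cite{BFJ2}.

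\begin{proof}[Proof of Theorem \ref{negdef}]\

\textbf{Step 1}: Reduce to a smooth variety.

Put $n=\dim X$. Let $\mu:\tilde X\to X$ be a resolution such that the complement of $\tilde U=\mu^{-1}(U)$ is a reduced divisor $\Delta$. Let $A$ be very ample on $\tilde X$, and choose a non-zero section $\sigma$ of $b\mu^*H-A$ for some $b$. Let $F_0$ be an effective Cartier divisor on $X$ containing all prime divisors of $X\setminus U$.

If $s\in H^0(\tilde U,mA)$ then $s\sigma^m\in H^0(U,bmH)$. Taking $c$ to be an integer, this section extends to a section of $bm(H+cF_0)$. Hence the poles of $s$ along $\Delta$ are bounded linearly in $m$. Replacing $X$ by $\tilde X$ and enlarging $c$, we may assume that
$$H^0(U,mA)=H^0(X,mD)\quad\text{for all }m\geq1,\qquad D=A+c\Delta.$$
On any higher model, the \emph{boundary} means the preimage of $\Delta$.

The base ideal $\mathfrak b_m$ of $|mD|$ is trivial on $U$, so we may resolve it without changing $U$. Write
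$$M_m=M_m(D)=A+B_m.$$
Then $B_m$ is effective and supported on the boundary. For a divisorial valuation $v$, the number $m\,v(B_m)$ is the largest order of pole at $v$ of a section in $H^0(U,mA)$. In particular $B_l\leq B_m$ when $l$ divides $m$.

\textbf{Step 2}: The $B_m$ converge uniformly.

Choose $a\geq1$ such that $aA-K_X-(n+1)A$ is globally generated. Let $l>a$ and $j=l-a$. By Proposition \ref{mult}, the sheaf $\OO_X(lA+jc\Delta)\otimes\mathcal J_j$ is globally generated. Its sections restrict to sections of $lA$ on $U$, so
$$jc\,v(\Delta)-v(\mathcal J_j)\leq l\,v(B_l).$$
We also have $\mathfrak b_m^j\subset\mathfrak b_{mj}\subset\mathcal J_j^m$. Therefore
$$v(B_m)=c\,v(\Delta)-\frac{v(\mathfrak b_m)}{m}\leq c\,v(\Delta)-\frac{v(\mathcal J_j)}{j}\leq\frac lj\,v(B_l).$$
Fix $l$ so large that $\epsilon=a/j$ satisfies $n(n-1)\epsilon<1$. We have shown that
\begin{equation}\label{uniform}
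B_m\leq(1+\epsilon)B_l\quad\text{for all }m.
\end{equation}
Put $M=M_l$. This is a nef and big $\Q$-divisor on a smooth model $Y$. Let $E_1,\dots,E_r$ be the boundary components of $Y$.

\textbf{Step 3}: If $F=\sum F_iE_i$ is an effective $\R$-divisor and $M-F$ is pseudo-effective, then
\begin{equation}\label{smallmass}
F\cdot M^{n-1}\leq(n-1)\epsilon M^n.
\end{equation}

By approximating $F$ from below, we may assume that $F$ is rational and $M-F$ is big. Write $M\sim_\Q F'+I$, where $F'\geq F$ is supported on the boundary and $I\geq0$ has no boundary component. We differentiate the volume on $Y$ at the pullback of $D$.

For $t\geq0$ we have $\vol(D+tE_i)=\vol(D)$, because all sections restrict to $U$. Thus $\partial_{E_i}\vol(D)=0$, and so $\partial_M\vol(D)=\partial_I\vol(D)$. If $l$ divides $m$ then
$$\vol(D+tM)\geq(M_m+tM)^n\geq M_m^n+ntM^n.$$
Passing to the limit in $m$ gives $\partial_M\vol(D)\geq nM^n$.

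By \eqref{uniform}, $(1+\epsilon)M-M_m$ is the sum of $\epsilon A$ and an effective boundary divisor. It is therefore pseudo-effective on the strict transform of each component of $I$. Since $M$ and $M_m$ are nef, Proposition \ref{diff} gives
$$\partial_I\vol(D)\leq n(1+\epsilon)^{n-1}I\cdot M^{n-1}.$$
Hence $I\cdot M^{n-1}\geq(1+\epsilon)^{1-n}M^n\geq(1-(n-1)\epsilon)M^n$, and \eqref{smallmass} follows.

\textbf{Step 4}: Construct $N$.

The divisors $F$ considered in Step 3 form a compact set $K$. By \eqref{smallmass} and the choice of $\epsilon$, we can choose numbers $\nu_i>M^{n-1}\cdot E_i$ such that $n\sum\nu_iF_i<M^n$ on $K$. Consider the continuous function
$$\Phi(F)=\vol(M-F)+n\sum\nu_iF_i.$$
We have $\Phi(0)=M^n$, while $\Phi(F)<M^n$ if $M-F$ is not big. So $\Phi$ attains its maximum on $K$ at a point $F$ where $M-F$ is big. For small $t>0$, the divisor $F+tE_i$ still lies in $K$. It follows that
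$$\partial_{E_i}\vol(M-F)\geq n\nu_i>nM^{n-1}\cdot E_i\geq0\quad\text{for all }i.$$
After a small perturbation, $F$ is rational and we still have $\partial_{E_i}\vol(M-F)>nM^{n-1}\cdot E_i$.

Take $N=M_m(M-F)$ for sufficiently divisible $m$, on a smooth model $Y'\to Y$. Then $M-N$ is $\Q$-linearly equivalent to an effective divisor. By Proposition \ref{diff},
\begin{equation}\label{mass}
N^{n-1}\cdot E>M^{n-1}\cdot E
\end{equation}
whenever $E$ is the strict transform of some $E_i$.

Write $N$ as the sum of an ample $\Q$-divisor $A'$ and an effective one, and replace $N$ by $(1-\theta)N+\theta A'$ for a small rational $\theta>0$. Both properties persist, and $N$ is now ample. The remaining boundary components $E$ of $Y'$ are exceptional over $Y$, so they satisfy $M^{n-1}\cdot E=0$. Thus \eqref{mass} holds for every boundary component of $Y'$.

\textbf{Step 5}: Conclusion.

Write $M-N\sim_\Q B+I$, where $B$ and $I$ are effective, $B$ is supported on the boundary, and $I$ has no boundary component. Put
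$$\Theta=\sum_{i=0}^{n-2}M^i\cdot N^{n-2-i}.$$
For each boundary component $E$ of $Y'$ we have $I\cdot E\cdot\Theta\geq0$. Hence
$$B\cdot E\cdot\Theta\leq(M^{n-1}-N^{n-1})\cdot E<0.$$

Let $Q$ be the matrix $(E\cdot E'\cdot\Theta)$, indexed by the boundary components, and let $b$ be the vector of coefficients of $B$. The off-diagonal entries of $Q$ are non-negative and all entries of $Qb$ are negative. So all entries of $b$ are positive, and the identity
$$x^{T}Qx=\sum_i\frac{(Qb)_i}{b_i}\,x_i^2-\sum_{i<j}Q_{ij}b_ib_j\Big(\frac{x_i}{b_i}-\frac{x_j}{b_j}\Big)^2$$
shows that $Q$ is negative definite.

This remains true if we replace $M$ by a nearby ample $\Q$-divisor, and then multiply $M$ and $N$ by a common integer to make them integral. Let $P=\PP(\OO(M)\oplus\OO(N))\to Y'$, and let $\xi$ be its tautological class, which is ample. Then $\dim P=n+1$, and $\xi^{n-1}$ pushes forward to $\Theta$. The boundary components of $P$ are the pullbacks of those of $Y'$, so their intersection matrix with respect to $\xi$ is negative definite.
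\end{proof}

\section{Complete curves}\label{complete}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{small} we may assume that $g\geq10$. Theorems \ref{rigid} and \ref{negdef} give $P\to X_{d,g}$, $\xi$ and $E_1,\dots,E_r$ over $\C$. The open set $P^\circ=P\setminus\bigcup E_i$ has image $V_{d,g}$ in $|\OO(d)|$. It carries a smooth family of curves of genus $g$, with a map to $\PP^2$ which is birational onto its image on each fibre.

Spread all of this out over a finitely generated subring $R\subset\C$. After localising $R$, we may assume that in every geometric fibre:
\begin{itemize}
\item $P$ is smooth and connected, and $\xi$ is ample.
\item The $E_i$ are distinct prime divisors, with the same intersection numbers as over $\C$.
\item The family over $P^\circ$ is smooth, and its maps are birational onto their images.
\item The image of $P^\circ$ is $V_{d,g}$.
\end{itemize}
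For the last point, both sets are constructible over $\Spec R$, and they agree on the generic fibre. For every large $p$ there is a homomorphism $R\to\Fp$, and we work in the corresponding fibre.

Enlarge the given finite set so that it has at least two elements, and lift it to a set $\Sigma\subset P^\circ$. Blow up $\Sigma$, with exceptional divisor $E_\Sigma$. For $a\gg0$ the divisor $a\xi-E_\Sigma$ is very ample. Let $S$ be a general complete intersection surface for this divisor.

By Bertini's theorem, $S$ is smooth and connected and the $S\cap E_i$ are distinct integral curves. As $E_\Sigma$ is disjoint from the $E_i$, the intersection matrix of these curves is a positive multiple of the matrix in Theorem \ref{negdef}. Also $S$ contains a point over each point of $\Sigma$.

By Lemma \ref{artin} there is an integral projective curve in $S$ which passes through these points and misses the $E_i$. Its image in $V_{d,g}$ is the required curve. Pulling back the smooth family to its normalisation gives $Y\to B$.
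\end{proof}

\begin{proof}[Proof of Corollary \ref{BN}]
Choose plane models of degree $d$ for the given curves and apply Theorem \ref{main}. The image of $B\to M_g$ lies in $W$ and contains the given points, so it is a complete curve. The group $\PGL_3$ acts on $V_{d,g}$ with finite stabilisers, so $\dim W\leq3d+g-9$. For $d=\lceil\sqrt{24g}\,\rceil+18$ we have $d(d-18)\geq24g$ and $3d-9\leq15\sqrt g+48$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{holo}]
For $g\leq9$ this follows from Proposition \ref{lowgenus}. For $g\geq10$, take two points of $U_{d,g}$ and construct $S$ over $\C$ as in the proof of Theorem \ref{main}. By Grauert's criterion \cite{Grauert}, the curves $S\cap E_i$ can be contracted to finitely many points of a compact connected normal complex surface. The pullback of a holomorphic function on $U_{d,g}$ extends across these points, and so is constant. The function therefore takes the same value at the two given points.
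\end{proof}

\end{document}
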